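# Terminal graded coalgebras by transfinite iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore, Forster and Román proved that the graded coalgebras of an accessible graded monad on a locally presentable category form a complete category. Their theorem gives no iterative construction and excludes measurable spaces, where their Feller–Dynkin processes live. We construct terminal graded coalgebras, limits and cofree coalgebras by one transfinite iteration, and give a necessary and sufficient condition for its convergence. The resulting existence theorem contains theirs and covers Giry-type monads on all measurable spaces. It also shows that the classical terminal chain converges for every accessible endofunctor of a locally presentable category, removing Worrell's hypothesis that monomorphisms are preserved. Finally, we prove that the terminal graded coalgebra classifies Feller–Dynkin bisimilarity whenever observations are right-continuous along trajectories.

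## 1. Introduction

Let $(T,\cdot,e)$ be a monoid and $M=(M_t,\mu,\eta)$ a $T$-graded monad on a category $\mathcal C$. Composition is written from right to left. A *graded coalgebra* [1] is an object $X$ with morphisms $\gamma_t:X\to M_tX$ such that
$$\gamma_e=\eta,\qquad \gamma_{st}=\mu\, M_s(\gamma_t)\,\gamma_s .$$
Homomorphisms commute with every $\gamma_t$. Write $U:\mathrm{GCoAlg}(M)\to\mathcal C$ for the forgetful functor.

### Previous results

**Graded coalgebras.** The existence theorem of [1, §4] states that $\mathrm{GCoAlg}(M)$ is complete if $\mathcal C$ is locally presentable and all $M_t$ are accessible. The authors note that this excludes topological and measurable spaces, and that the usual fixpoint iteration does not carry over. They also prove that bisimilar states of a Feller–Dynkin process are behaviourally equivalent [1, §3.3], but give no converse.

**The ungraded terminal chain.** Worrell [3] proved that the transfinite chain $1\leftarrow F1\leftarrow FF1\leftarrow\cdots$ converges for accessible endofunctors of locally presentable categories *that preserve monomorphisms*. On $\mathbf{Set}$ it converges whenever a terminal coalgebra exists [4]. Recent countable bounds also need preservation hypotheses: nonempty binary intersections in [5], and countable directed intersections of submodules in [6]. Even for finitary functors on locally finitely presentable categories, convergence can take arbitrarily long [7].

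**Other base categories.** Moss and Viglizzo [8] constructed terminal coalgebras of ungraded measure-polynomial functors on the category $\mathbf{Meas}$ of measurable spaces. Completeness is known for ungraded coalgebras of functors preserving codirected limits and a suitable class of monomorphisms [9, Theorem 4.30].

### New results

Throughout, **$\mathcal C$ is locally small, complete and well-powered, and has a generating set**, meaning a set $\mathcal A$ of objects whose hom-functors are jointly faithful. Examples are all locally presentable categories [2], $\mathbf{Top}$ and $\mathbf{Meas}$. We consider two conditions on $M$.

**(LS)** There are generating sets $\mathcal A$ of $\mathcal C$ and $S$ of $T$ with the following Löwenheim–Skolem property. For $A\in\mathcal A$ and $s\in S$, every morphism $A\to M_sX$ has the form $M_s(b)f$, with $B\in\mathcal A$, $f:A\to M_sB$ and $b:B\to X$.

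**(Sep)** There are a limit ordinal $\lambda$ and an admissible class $\mathcal M$ with the following property. If a cone $(f_j:X\to Y_j)_{j<\lambda}$ over an inverse chain has $\langle f_j\rangle_j\in\mathcal M$, then $\langle M_tf_j\rangle_j\in\mathcal M$ for every $t$.

A class $\mathcal M$ of monomorphisms is *admissible* if it contains the regular ones, is closed under composition, products and intersections, and $gf\in\mathcal M$ implies $f\in\mathcal M$. Examples are all monomorphisms, and the subspace embeddings in $\mathbf{Top}$ or $\mathbf{Meas}$.

**Theorem A.** *If $M$ satisfies (LS) or (Sep), then $\mathrm{GCoAlg}(M)$ is complete and $U$ is comonadic. The terminal coalgebra, all limits and all cofree coalgebras are obtained by the iteration of §2, which converges.*

**Theorem B.** *Let $\mathcal C$ be locally $\kappa$-presentable and let every $M_t$ preserve $\kappa$-filtered colimits. Let $\mathcal A$ represent the $\kappa$-presentable objects. Let $\theta$ be an infinite cardinal bounding $|T|$, $|\mathcal A|$ and all $|\mathcal C(A,M_tB)|$ with $A,B\in\mathcal A$. Then the iteration reaches the terminal graded coalgebra by stage $\beth_{(2^\theta)^+}$.*

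*The same holds for the classical terminal chain of every $\kappa$-accessible endofunctor $F$, with $F$ in place of the $M_t$. Preservation of monomorphisms is not required.*

For a measurable space $O$ of observations, the *sampling monad* of [1] is graded by the coproduct monoid $\mathbb R_{\ge0}+\mathbb N$. Its components are $\mathcal G_\le(O^k\times-)$, where $\mathcal G_\le$ is the subprobability monad and $k$ counts observations.

**Theorem C.** *For every $O$, the graded coalgebras of the sampling monad on $\mathbf{Meas}$ form a complete category, comonadic over $\mathbf{Meas}$. Its terminal object $Z$ is a subspace of stage $\omega$ of the iteration.*

**Theorem D.** *Suppose that the observations of a Feller–Dynkin process take values in a separable metrizable space and are almost surely right-continuous along trajectories. Then two states are bisimilar if and only if they have the same image in $Z$.*

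Section 6 proves a stronger form of Theorem D and shows that its hypothesis cannot simply be dropped. To my knowledge, the convergence assertion of Theorem B is new even without grades. It applies, for example, to all functors $\bigoplus_n A_n\otimes X^{\otimes n}$ on modules over any commutative ring. I do not claim that the ordinal bound is optimal.

The iteration follows, in dual form, the pattern of Kelly [10] and Fiore–Hur [11]. The argument under (Sep) adapts Worrell's. The main new ingredients are the convergence criterion of §3, which uses Mittag-Leffler stable images, and the coding argument of §4.

## 2. The tower

We treat a single endofunctor $F$ at the same time, and call this the *plain case*. In that case $T=S$ is a one-element index set, $M_t=F$, and all clauses involving $\eta$ or $\mu$ are omitted.

A *base* is an object $V_0$ with a set-indexed family of morphisms $p_d:V_0\to D_d$, where each $(D_d,\delta^d)$ is a graded coalgebra. A *coalgebra over the base* is a graded coalgebra $(X,\gamma)$ with a morphism $h:X\to V_0$ such that every $p_dh$ is a homomorphism. Morphisms between these are homomorphisms commuting with the maps to $V_0$.

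A terminal coalgebra over the base is:

- a terminal graded coalgebra, if $V_0=1$ and the family is empty;
- a cofree graded coalgebra on $V_0$, if the family is empty;
- a limit of a diagram $D$ of graded coalgebras, if $(p_d)$ is a limit cone of $UD$.

Fix a base. By recursion on ordinals we define an inverse chain $v_{ij}:V_i\to V_j$ $(j\le i)$, called the *tower*, and morphisms $c^{ij}_t:V_i\to M_tV_j$ $(j<i)$.

A *step over $V_i$* is an object $X$ with morphisms $v:X\to V_i$ and $c_t:X\to M_tV_i$ $(t\in T)$ satisfying:

- **(T1)** $M_t(p_d)\,c_t=\delta^d_t\,p_d\,v$, if $i=0$;
- **(T2)** $M_t(v_{ij})\,c_t=c^{ij}_t\,v$ for $j<i$;
- **(T3)** $c_e=\eta\, v$;
- **(T4)** $\mu\,M_s(c^{ij}_t)\,c_s=c^{ij}_{st}\,v$ for $j<i$.

Let $(V_{i+1},v_{i+1,i},c_t^{i+1,i})$ be the universal step. It is the joint equalizer of these equations in $V_i\times\prod_tM_tV_i$. At a limit ordinal $i$, put $V_i=\lim_{j<i}V_j$. In general, put $c^{ij}_t=c^{j+1,j}_t\,v_{i,j+1}$.

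Whenever the terms are defined, the definitions give
$$M_t(v_{jk})\,c^{ij}_t=c^{ik}_t,\qquad c^{ij}_t\,v_{li}=c^{lj}_t,\tag{1}$$
$$c^{ij}_e=\eta\,v_{ij},\qquad \mu\,M_s(c^{jk}_t)\,c^{ij}_s=c^{ik}_{st},\tag{2}$$
$$M_t(p_d)\,c^{i0}_t=\delta^d_t\,p_d\,v_{i0}.\tag{3}$$
The tower *converges at $\lambda$* if $v_{i\lambda}$ is invertible for all $i\ge\lambda$.

In the plain case, with $V_0=1$ and the empty family, the tower is the classical terminal chain. Indeed, suppose that $c^{j+1,j}$ is invertible for all $j<i$. Given $c:X\to FV_i$, condition (T2) prescribes all $v_{i,j+1}v$ compatibly, and so determines exactly one $v$. Hence $c^{i+1,i}:V_{i+1}\to FV_i$ is invertible, and (1) identifies $v_{i+1,j+1}$ with $Fv_{ij}$.

**Lemma 1.** *For each coalgebra $(X,\gamma,h)$ over the base there is a unique cone $h_i:X\to V_i$ with*
$$h_0=h,\qquad c^{ij}_t\,h_i=M_t(h_j)\,\gamma_t\quad(j<i).\tag{4}$$
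*Uniqueness also holds on every initial segment of the tower.*

*Proof.* At limit ordinals, use the limit property. Given the cone up to $i$, we check that $(h_i,(M_t(h_i)\gamma_t)_t)$ is a step over $V_i$. Condition (T1) holds because $p_dh$ is a homomorphism, (T2) is (4), and (T3) follows from $\gamma_e=\eta$. For (T4),
$$\mu\,M_s(c^{ij}_th_i)\,\gamma_s=M_{st}(h_j)\,\mu\,M_s(\gamma_t)\,\gamma_s=M_{st}(h_j)\,\gamma_{st}=c^{ij}_{st}\,h_i .$$
The induced morphism to $V_{i+1}$ is the only possible $h_{i+1}$, and it satisfies (4). ∎

**Lemma 2.** *Let $\lambda$ be a limit ordinal such that every $M_t$ preserves the limit $V_\lambda=\lim_{j<\lambda}V_j$. Then $V_\lambda$ carries a terminal coalgebra over the base, and the tower converges at $\lambda$.*

*Proof.* By (1), there are unique $\zeta_t:V_\lambda\to M_tV_\lambda$ with $M_t(v_{\lambda j})\zeta_t=c^{\lambda j}_t$ for all $j<\lambda$. By (2), $M_e(v_{\lambda j})\zeta_e=M_e(v_{\lambda j})\eta$ and
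$$M_{st}(v_{\lambda j})\,\mu\,M_s(\zeta_t)\,\zeta_s=\mu\,M_s(c^{j+1,j}_t)\,c^{\lambda,j+1}_s=c^{\lambda j}_{st}=M_{st}(v_{\lambda j})\,\zeta_{st}.$$
Limit cones are jointly monic, so $(V_\lambda,\zeta)$ is a graded coalgebra. By (3), it lies over the base via $v_{\lambda0}$.

A morphism $g:X\to V_\lambda$ is a morphism from $(X,\gamma,h)$ over the base exactly when $v_{\lambda0}g=h$ and $c^{\lambda j}_tg=M_t(v_{\lambda j}g)\gamma_t$ for all $j<\lambda$ and all $t$. This says that $(v_{\lambda i}g)_{i\le\lambda}$ satisfies (4), which is equivalent to $g=h_\lambda$. Terminality follows.

Apply Lemma 1 to $(V_\lambda,\zeta)$ itself. Its cone has $h_\lambda=\mathrm{id}$, so every $v_{i\lambda}$ is split epic. We show by induction that it is invertible. Limit steps are immediate. If $v_{i\lambda}$ is invertible, the morphisms $M_t(v_{ij})$, $j<\lambda$, are jointly monic. By (T2), a step over $V_i$ is then determined by its component $v$. Thus $v_{i+1,i}$ is monic, and $v_{i+1,\lambda}$ is both monic and split epic. ∎

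Every functor preserves the limit of a chain that has a cofinal subchain of isomorphisms. So if the tower converges at $\lambda$, Lemma 2 applies at $\lambda+\omega$. **A convergent tower therefore always yields a terminal coalgebra over its base.**

## 3. An exact criterion for convergence

Define the *stable image*
$$I_i(A)=\{x:A\to V_i \mid x\text{ factors through }v_{ji}\text{ for every }j\ge i\}.$$
The following result makes no assumption on the functors $M_t$.

**Theorem 3.** *Let $\mathcal A$ be any generating set. The tower converges if and only if there is a cardinal $\kappa$ such that, for arbitrarily large $i$, we have $|I_i(A)|\le\kappa$ for all $A\in\mathcal A$.*

*Proof.* Necessity is clear. We prove sufficiency in four steps.

*Step 1: the maps between stable images are surjective.* For fixed $i$ and $A$, the images of $\mathcal C(A,V_j)$ in $\mathcal C(A,V_i)$ decrease with $j$. They are subsets of a set, so they are eventually constant. Since $\mathcal A$ is a set, there is a least $n(i)>i$ such that the image of $\mathcal C(A,V_{n(i)})$ is $I_i(A)$ for all $A\in\mathcal A$.

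Put $I_i=\coprod_{A\in\mathcal A}I_i(A)$. For $j\ge i$, composition with $v_{ji}$ maps $I_j$ to $I_i$. It is surjective: lift an element to level $n(j)$ and project to level $j$. Consequently, after enlarging $\kappa$, we may assume that $\kappa$ is infinite and $|I_i|\le\kappa$ for *every* $i$.

*Step 2: there is $i_0$ such that $I_j\to I_{i_0}$ is injective for all $j\ge i_0$.* Otherwise, there is an increasing sequence $(i_\alpha)_{\alpha<\kappa^+}$ for which no map $I_{i_{\alpha+1}}\to I_{i_\alpha}$ is injective. Take $j$ above this sequence. The kernel relations of the surjections $I_j\to I_{i_\alpha}$ form a strictly decreasing $\kappa^+$-sequence of subsets of $I_j\times I_j$. This contradicts $|I_j|\le\kappa$.

*Step 3: unboundedly many stages are subobjects of $V_{i_0}$.* Let $\Lambda$ be the class of limit ordinals $\lambda>i_0$ that are closed under $n$. It is unbounded. Let $\lambda\in\Lambda$ and $A\in\mathcal A$, and suppose that $x,y:A\to V_\lambda$ agree at level $i_0$.

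For $i_0\le j<\lambda$, both $v_{\lambda j}x$ and $v_{\lambda j}y$ lie in $I_j(A)$, because $n(j)<\lambda$. They are equal by Step 2, so $x=y$. As $\mathcal A$ is generating, $v_{\lambda i_0}$ is monic.

*Step 4: convergence.* The $V_\lambda$, $\lambda\in\Lambda$, form a decreasing family of subobjects of $V_{i_0}$. By well-poweredness it is eventually constant. Choose $\lambda_0<\lambda_1<\cdots$ in $\Lambda$ with all $v_{\lambda_{m+1}\lambda_m}$ invertible. Every functor preserves the limit at $\sup_m\lambda_m$, so Lemma 2 applies. ∎

## 4. Convergence under (LS)

Fix $\mathcal A$ and $S$ as in (LS). We describe elements of stable images by codes, drawn from a set that does not depend on the level.

A *code* consists of objects $A_w\in\mathcal A$ and morphisms
$$a_w:A_w\to V_0,\qquad f_{w,s}:A_w\to M_sA_{ws},$$
indexed by finite words $w\in S^*$ and letters $s\in S$. The codes form a set.

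Let $i$ be a limit ordinal. A *realisation* of a code at level $i$ is a family $x_w:A_w\to V_i$ with
$$v_{i0}\,x_w=a_w,\qquad c^{ij}_s\,x_w=M_s(v_{ij}\,x_{ws})\,f_{w,s}\quad(j<i).\tag{5}$$
We then say that the component at the empty word *has this code*. By (1), realisations project to realisations at lower limit levels.

**Lemma 4.** *A code has at most one realisation at each limit level $i$.*

*Proof.* Let $x$ and $y$ be realisations. We prove $v_{ij}x_w=v_{ij}y_w$ for all $w$, by induction on $j\le i$. The zero and limit cases are clear. For the step from $j$ to $j+1$, it suffices to show that
$$c^{ij}_t\,x_w=c^{ij}_t\,y_w\quad\text{for all }t\text{ and }w.$$
In the plain case this is immediate from (5).

In the graded case, use a second induction, on the length of $t$ as a product of generators. For $t=e$, use $c^{ij}_e=\eta v_{ij}$. For $s\in S$, since $j+1<i$, equations (2) and (5) give
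$$c^{ij}_{st}\,x_w=\mu\,M_s(c^{j+1,j}_t)\,c^{i,j+1}_s\,x_w=\mu\,M_s(c^{ij}_t\,x_{ws})\,f_{w,s}.$$
The same formula holds for $y$, so the claim for $t$ implies the claim for $st$. ∎

**Lemma 5.** *Let $i$ be a limit ordinal. Let $\rho>i$ be a regular cardinal that exceeds, for each $A\in\mathcal A$ and $s\in S$, the number of triples*
$$(B\in\mathcal A,\quad f:A\to M_sB,\quad b:B\to V_i).$$
*If $A\in\mathcal A$ and $x:A\to V_i$ factors through $v_{ji}$ whenever $i\le j<\rho$, then $x$ has a code.*

*Proof.* Call such a morphism $x$ *liftable*, and fix $s\in S$. For each $j$ with $i\le j<\rho$, choose a lift $y_j:A\to V_{j+1}$ of $x$. By (LS), write
$$c^{j+1,j}_s\,y_j=M_s(b_j)\,f_j,\qquad B_j\in\mathcal A,\quad b_j:B_j\to V_j .$$
By regularity of $\rho$, a single triple $(B,f,b)$ equals $(B_j,f_j,v_{ji}b_j)$ for unboundedly many $j<\rho$. Hence $b$ is liftable. For any such $j$ and every $k<i$, equation (1) gives
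$$c^{ik}_s\,x=M_s(v_{jk})\,c^{j+1,j}_s\,y_j=M_s(v_{ik}\,b)\,f .$$

Now start with $x$ at the empty word. Given a liftable $x_w$ and a letter $s$, let $(A_{ws},f_{w,s},x_{ws})$ be the triple just constructed. Put $a_w=v_{i0}x_w$. This defines a code and a realisation of it. ∎

**Proposition 6.** *Under (LS), every tower converges.*

*Proof.* At a limit level $i$, every element of $I_i(A)$ has a code by Lemma 5. Distinct elements share no code, by Lemma 4. So $|I_i(A)|$ is at most the number of codes, and Theorem 3 applies. ∎

A generating set is *strong* if a monomorphism $Y\to X$ is invertible whenever every $A\to X$ with $A\in\mathcal A$ factors through it.

**Proposition 7.** *Suppose that (LS) holds with $S=T$ and $\mathcal A$ strong. Let $\theta$ be an infinite cardinal bounding $|T|$, $|\mathcal A|$, $|\mathcal C(A,V_0)|$ and $|\mathcal C(A,M_tB)|$ for all $A,B\in\mathcal A$ and $t\in T$. Then the tower converges at $\lambda=\beth_{(2^\theta)^+}$.*

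*Proof.* By (LS), $|\mathcal C(A,M_tV_i)|\le\theta\cdot\sup_{B\in\mathcal A}|\mathcal C(B,V_i)|$. Induction on $i$ therefore gives $|\mathcal C(A,V_i)|\le2^{\theta+|i|}$. Thus Lemma 5 applies with $\rho(i)=(2^{\theta+|i|})^+$. Since $\lambda$ is a strong limit cardinal above $\theta$, we have $\rho(i)<\lambda$ whenever $i<\lambda$.

Say that two codes, possibly equal, *meet* at a limit level $i$ if some morphism into $V_i$ has both codes. They then meet at all lower limit levels. There are at most $2^\theta$ pairs of codes, and $\operatorname{cf}\lambda>2^\theta$. So there is a limit $i_0<\lambda$ such that any pair meeting at $i_0$ meets at every limit level below $\lambda$. In the rest of the proof, $i$ ranges over the limit ordinals in $[i_0,\lambda)$.

*Each $v_{\lambda i}$ is monic.* Suppose that $x,y:A\to V_\lambda$, with $A\in\mathcal A$, agree at level $i_0$. Their projections to level $i$ have codes by Lemma 5. These codes meet at $i_0$, hence at $i$, so the projections agree by Lemma 4. Thus $x=y$. It follows that $v_{\lambda i_0}$ is monic, and so is $v_{\lambda i}$.

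*Each $v_{\rho(i),i}$ factors through $v_{\lambda i}$.* For $A\in\mathcal A$, a composite $A\to V_{\rho(i)}\to V_i$ has a code. This code meets itself at $i_0$, so it is realised at all limit levels below $\lambda$. The realisations are compatible by Lemma 4, so the composite lifts to $V_\lambda$. Since $\mathcal A$ is strong, the pullback of $v_{\lambda i}$ along $v_{\rho(i),i}$ is invertible. We obtain $r_i:V_{\rho(i)}\to V_\lambda$ with $v_{\lambda i}r_i=v_{\rho(i),i}$.

*Every functor $H$ preserves the limit $V_\lambda$.* Cancelling the monomorphism $v_{\lambda i_0}$ gives
$$r_{i_0}\,v_{\lambda,\rho(i_0)}=\mathrm{id},\qquad r_i=r_{i_0}\,v_{\rho(i),\rho(i_0)} .$$
Given a cone $(y_j:Y\to HV_j)_{j<\lambda}$, put $y=H(r_{i_0})y_{\rho(i_0)}$. The second identity gives $y=H(r_i)y_{\rho(i)}$, so $H(v_{\lambda i})y=y_i$ for cofinally many $i$. The first identity shows that $y$ is the only mediating morphism. Lemma 2 completes the proof. ∎

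## 5. Convergence under (Sep), and proofs of Theorems A–C

**Proposition 8.** *Under (Sep), $v_{i\lambda}\in\mathcal M$ for all $i\ge\lambda$, and the tower converges.*

*Proof.* Use induction on $i\ge\lambda$. At limit steps, use closure under intersections.

Suppose that $v_{i\lambda}\in\mathcal M$. The morphism $V_\lambda\to\prod_{j<\lambda}V_j$ is a regular monomorphism, so $\langle v_{ij}\rangle_{j<\lambda}\in\mathcal M$. By (Sep), $m_t=\langle M_tv_{ij}\rangle_{j<\lambda}$ lies in $\mathcal M$. Hence so does the composite
$$V_{i+1}\longrightarrow V_i\times\prod_tM_tV_i\xrightarrow{\ \mathrm{id}\times\prod_t m_t\ }V_i\times\prod_t\prod_{j<\lambda}M_tV_j .$$
By (T2), this composite has the form $g\,v_{i+1,i}$. Thus $v_{i+1,i}\in\mathcal M$, and so $v_{i+1,\lambda}\in\mathcal M$.

Consequently $|I_i(A)|\le|\mathcal C(A,V_\lambda)|$ for $i\ge\lambda$, and Theorem 3 applies. ∎

**Proof of Theorem A.** By Propositions 6 and 8, every tower converges. By §2, all small limits exist and $U$ has a right adjoint.

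Moreover, $U$ creates every limit $(\ell_d:L\to D_d)$ that is preserved by all $M_t$. There are unique morphisms $L\to M_tL$ making the $\ell_d$ homomorphisms. The coalgebra laws, and the homomorphism property of mediating morphisms, hold after composition with the jointly monic families $(M_t\ell_d)_d$, and hence hold.

In particular, $U$ creates equalizers of $U$-split pairs. Beck's theorem gives comonadicity. ∎

**Proof of Theorem B.** The $\kappa$-presentable objects form a strong generating set, and every $X$ is a $\kappa$-filtered colimit of them [2, Chapter 1]. Since $M_t$ preserves this colimit, every $A\to M_tX$ with $A\in\mathcal A$ factors through the image under $M_t$ of a colimit injection. Thus (LS) holds with $S=T$. Apply Proposition 7 with $V_0=1$, in the graded case and in the plain case. ∎

This proof also shows that Theorem A contains the theorem of [1]: since $T$ is a set, a single $\kappa$ serves for all the accessible functors $M_t$.

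**Proof of Theorem C.** We verify (Sep), with $\lambda=\omega$ and $\mathcal M$ the embeddings, for every functor $H=\mathcal G_\le(W\times-)$.

Let $(f_j:X\to Y_j)_{j<\omega}$ be a cone such that $\langle f_j\rangle_j$ is an embedding. The preimages of measurable sets under the maps $W\times f_j$ form an increasing union of σ-algebras. This union is an algebra $\mathcal R$ that generates the σ-algebra of $W\times X$.

Finite measures that agree on $\mathcal R$ are equal, so $\langle Hf_j\rangle_j$ is injective. Next, consider the measurable sets $D$ for which $\nu\mapsto\nu(D)$ is measurable for the σ-algebra induced by the $Hf_j$. They form a Dynkin system containing $\mathcal R$, and hence comprise all measurable sets. So $\langle Hf_j\rangle_j$ is an embedding. Apply Theorem A and Proposition 8. ∎

**Further instances of (LS).**

1. It holds if each $M_s$, $s\in S$, satisfies Freyd's solution set condition. Start from any generating set, adjoin solution sets, and repeat $\omega$ times.
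2. It holds on $\mathbf{Top}$ and $\mathbf{Meas}$ if each $M_s$ lifts a $\kappa$-accessible set functor, whatever topologies or σ-algebras the lifting uses. Take for $\mathcal A$ the discrete spaces of size less than $\kappa$, up to isomorphism.
3. It is weaker than accessibility even on $\mathbf{Set}$. Take $T=\mathbb N$ and $S=\{1\}$. Let $M_0X$ consist of the singletons, $M_1X$ of the finite subsets, and $M_nX$ of all subsets for $n\ge2$, with union as multiplication.

## 6. The terminal coalgebra and Feller–Dynkin bisimilarity

We use the definitions of Chen, Clerc and Panangaden [12]. Let $E$ be a locally compact Hausdorff space with a countable base, and let $(P_t)$ be a strongly continuous sub-Markov semigroup on $C_0(E)$. Let $\Omega$ be the space of càdlàg paths in the one-point compactification $E\cup\{\partial\}$ that are absorbed at $\partial$. With the σ-algebra generated by the coordinates $\xi_t$, it is a standard Borel space. Write $\mathbb P^x$ for the law of the process started at $x$.

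Let $o:E\to O$ be Borel, with $O$ separable and metrizable. Real functions on $E$ are extended by $f(\partial)=0$. Equivalence relations on $E$ are extended by making $\{\partial\}$ a class.

For an equivalence relation $R$, a set $D\subseteq\Omega$ is *$R$-closed* if $\omega'\in D$ whenever $\omega\in D$ and $\omega(t)\mathrel R\omega'(t)$ for all $t$. The relation $R$ is a *bisimulation* if $x\mathrel Ry$ implies that $o(x)=o(y)$ and that $\mathbb P^x(D)=\mathbb P^y(D)$ for all measurable $R$-closed $D$.

As in [1], the process determines a graded coalgebra of the sampling monad, generated by $\gamma_{(t,0)}=P_t$ and $\gamma_{(0,1)}(x)=\delta_{(o(x),x)}$. Let $\beta:E\to(Z,\zeta)$ be the unique homomorphism, which exists by Theorem C. Two states are behaviourally equivalent in the sense of [1] exactly when $\beta$ identifies them.

Call a Borel function $f:E\to[0,1]$

- *behavioural* if $f=g\beta$ for some measurable $g:Z\to[0,1]$;
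- *regular* if $t\mapsto f(\xi_t)$ is $\mathbb P^x$-almost surely right-continuous, for every $x$.

Since $\beta$ is a homomorphism, for Borel $\varphi:O\to[0,1]$ we have
$$P_t(g\beta)(x)=\int g\,d\zeta_{(t,0)}(\beta x),\qquad \varphi(o(x))=\int\varphi\circ\mathrm{pr}_O\,d\zeta_{(0,1)}(\beta x).$$
Thus the behavioural functions include every $\varphi\circ o$, and are closed under products and under every $P_t$.

We use the following hypothesis.

**(R)** There is a countable family $\mathcal F_0$ of regular behavioural functions such that states agreeing on $\mathcal F_0$ have the same observation.

If $o(\xi_t)$ is almost surely right-continuous before absorption, from every initial state, then (R) holds. Take the functions $\varphi_n\circ o$, for a countable separating family of continuous maps $\varphi_n:O\to[0,1]$. This covers all continuous observables, such as those of [13].

Condition (R) also holds for Brownian motion with $o=1_{[-1,1]}$. There $P_1o$ is continuous and strictly decreasing in $|x|$, so we may take $\mathcal F_0=\{P_1o\}$.

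Let $\mathcal F$ be the least family that contains $\mathcal F_0$ and $1_E$ and is closed under products and under $P_r$ for rational $r\ge0$. It is countable, and can be read as a real-valued modal logic. The next theorem implies Theorem D.

**Theorem 9.** *Under (R), the following are equivalent for $x,y\in E$:*

1. *$x$ and $y$ are bisimilar;*
2. *$\beta x=\beta y$;*
3. *$f(x)=f(y)$ for every $f\in\mathcal F$.*

We use three standard facts.

- Feller–Dynkin processes are strong Markov for the usual augmentation of their filtration [14, Chapter III].
- Under the usual conditions, the optional projection of a bounded, measurable, right-continuous process is almost surely right-continuous [15, VI.47].
- Disjoint analytic subsets of a Polish space are separated by a Borel set [16, Theorem 14.7].

The use of analytic sets follows the discrete-time logical characterisation in [17].

*Proof.* (1)⇒(2) is the result of [1], and has the following direct proof. Let $R$ be a bisimulation and let $C$ be a Borel union of $R$-classes. The event $\{\xi_t\in C\}$ is $R$-closed, so $P_t(\cdot,C)$ is constant on $R$-classes. Hence $P_t$ and $o$ descend to $E/R$ with the quotient σ-algebra. The quotient map is then a homomorphism, and $\beta$ factors through it.

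(2)⇒(3) holds because all members of $\mathcal F$ are behavioural.

For (3)⇒(1), let $R$ be the relation defined by (3). It respects $o$ by (R). We show that it is a bisimulation.

*Every $f\in\mathcal F$ is regular.* This is clear for $\mathcal F_0$, for $1_E$ and for products of regular functions. Suppose that $f$ is regular. The process $(P_rf(\xi_t))_t$ is optional, being a Borel function of a càdlàg adapted process. By the strong Markov property, it is the optional projection of $(f(\xi_{t+r}))_t$. The latter is bounded and almost surely right-continuous, so $P_rf$ is regular.

*Related states give the same law to the sampled values of $\mathcal F$.* Fix $x\mathrel Ry$, and define the Borel map
$$\Phi:\Omega\to[0,1]^{\mathcal F\times\mathbb Q_{\ge0}},\qquad\Phi(\omega)(f,r)=f(\omega(r)).$$
Every nonconstant monomial in the coordinates of $\Phi$ has the form $\prod_{k=1}^nf_k(\xi_{r_k})$, with $f_k\in\mathcal F$ and rational $r_1<\dots<r_n$. Its expectation, as a function of the initial state, is
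$$P_{r_1}\bigl(f_1\,P_{r_2-r_1}(f_2\cdots P_{r_n-r_{n-1}}f_n)\bigr)\in\mathcal F .$$
This takes the same value at $x$ and $y$. By the Stone–Weierstrass theorem, $\Phi$ has the same law under $\mathbb P^x$ and $\mathbb P^y$.

*This law determines the probabilities of $R$-closed events.* Since $\mathcal F$ is countable, there is a Borel set $\Omega_0$, of full measure for both laws, on which every $t\mapsto f(\omega(t))$, $f\in\mathcal F$, is right-continuous. If $\omega,\omega'\in\Omega_0$ and $\Phi(\omega)=\Phi(\omega')$, then $f(\omega(t))=f(\omega'(t))$ for all $f$ and all real $t\ge0$. So $\omega(t)\mathrel R\omega'(t)$ for all $t$; the function $1_E$ distinguishes $\partial$ from the other states.

Let $D$ be measurable and $R$-closed. The analytic sets $\Phi(\Omega_0\cap D)$ and $\Phi(\Omega_0\setminus D)$ are therefore disjoint. Choose a Borel set $D'$ containing the first and missing the second. Then $D$ and $\Phi^{-1}(D')$ agree on $\Omega_0$, and
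$$\mathbb P^x(D)=\mathbb P^x(\Phi\in D')=\mathbb P^y(\Phi\in D')=\mathbb P^y(D).\qquad∎$$

**Example 10: without (R), (2) does not imply (1).** The obstruction is an observation that fixed-time sampling misses, as in [12, §3.1].

Let $E=\{x,y\}\sqcup[0,1]$. On $[0,1]$ the process moves by $u\mapsto\min(u+t,1)$. The isolated states $x$ and $y$ wait for an exponential time of rate one, and then jump to $0$ and $1$ respectively. This is a Feller–Dynkin process. Let $o$ take three distinct values, on the blocks $\{x,y\}$, $\{0\}$ and $(0,1]$.

From either $x$ or $y$, these blocks have probabilities $e^{-t}$, $0$ and $1-e^{-t}$ at time $t$. The block $(0,1]$ is never left. So the kernels descend to the three-block quotient, and $\beta x=\beta y$.

Let $\tau$ be the first exit time from the clopen set $\{x,y\}$. The event $\{\tau<\infty,\ \xi_\tau=0\}$ is measurable and depends only on the observed path. It is therefore $R$-closed for every bisimulation $R$. Its probability is $1$ from $x$ and $0$ from $y$, so $x$ and $y$ are not bisimilar.
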